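\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sobolev estimates and the D'Angelo class]{Sobolev estimates for the complex Green and
$\db$--Neumann operators and the class of the D'Angelo form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ bound a smooth bounded pseudoconvex domain in $\C^n$, and let $M$ be strictly
pseudoconvex off a complex submanifold $S$. The complex Green and $\db$--Neumann operators are
known to satisfy Sobolev estimates if the D'Angelo form is exact on $S$. We show that the converse
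is false whenever $1\le\dim S\le n-2$: every cohomology class occurs together with compact
operators. For $\dim S=n-1$ we prove the converse for the $\db$--Neumann problem. The
counterexamples come from a general fact: every smooth bounded pseudoconvex domain is a
hyperplane section of one whose $\db$--Neumann operators are compact. We also show that the
infinite jet of the boundary along the weakly pseudoconvex set does not determine whether
Sobolev estimates hold.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The boundary $M$ of a smooth bounded pseudoconvex domain $\Omega\subset\C^n$ is the basic example
of a CR submanifold of hypersurface type. It carries the complex Green operators $G_q$, while
$\Omega$ carries the $\db$--Neumann operators $N_q$. A central problem is to read off from the
geometry of $M$ whether these operators are continuous in all Sobolev norms.

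The known obstruction is the winding of the Diederich--Forn{\ae}ss worm domains \cite{DF77a}. On
these domains Sobolev estimates fail (Barrett \cite{Barrett92}), and so does regularity in
$C^\infty(\overline\Omega)$ (Christ \cite{Christ96}); see \cite{BarrettSahutoglu12} for higher
dimensions. Boas and Straube \cite{BoasStraube93} recognized the winding as a de Rham class.
D'Angelo's $1$--form $\alpha$ is closed on every complex submanifold $S\subset M$, and if $M$ is
strictly pseudoconvex off $S$ and $[\alpha|_S]=0$, then the $N_q$ satisfy Sobolev estimates.
Straube and Zeytuncu \cite{StraubeZeytuncu15} proved the corresponding result for $G_q$ on CR
submanifolds of hypersurface type. Further sufficient conditions in terms of $\alpha$ are given in
\cite{Straube08,KhanhRaich20,LiuStraube22}. In \cite[Remark 3]{StraubeZeytuncu15} it is asked whether Sobolev estimates
for $G_1$ force $[\alpha|_S]=0$. It is noted there that the question is open for the
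$\db$--Neumann problem as well, with a partial result in \cite{Barrett98}.

We answer this question in the negative, for both problems and for every dimension
$1\le\dim S\le n-2$. In these dimensions the class $[\alpha|_S]$ is not constrained at all, even by
compactness of the operators. In the remaining dimension, $\dim S=n-1$, we prove that the class is
the complete obstruction in the $\db$--Neumann problem.

The counterexamples are obtained by adding one variable to a given domain. Wang, Yuan and Zhang
\cite{WYZ26} recently constructed a Hartogs domain in $\C^3$ on which compactness coexists with an
analytic disc in the boundary. We take from their example the idea that the curvature of the fiber
radius can supply compactness along a complex curve. On a disc, of course, $[\alpha]=0$. We show
that compactness can be produced over an \emph{arbitrary} pseudoconvex base, by an explicit formula
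and without creating new weakly pseudoconvex points. The positive result starts from Barrett's
scaling \cite{Barrett92}. Since no model kernel is available on a general hypersurface, we replace
the computation of the kernel by a positivity argument on the universal cover of $S$.

Section \ref{results} fixes notation and contains the statements. The extension by one variable
(Theorem \ref{slice}) is carried out in section \ref{slice-proof}. In section \ref{jets-proof} we
show that a flat change of this construction destroys the estimates (Theorem \ref{jets}). Section
\ref{hyper-proof} treats complex hypersurfaces (Theorem \ref{hyper}). Finally, in section
\ref{main-proof} we prescribe the class of $\alpha$, pass from the domain to its boundary, and
obtain Theorem \ref{main}.

\section{Statement of results}\label{results}

All domains in the statements are bounded and pseudoconvex, with $C^\infty$ boundary. We write
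$M=b\Omega$, and $K$ for the set of weakly pseudoconvex points of $M$. The norm of the Sobolev
space $W^s$ is $\|\cdot\|_s$. An operator \emph{satisfies Sobolev estimates} if it is bounded on
$W^s$ for all $s\ge0$. For forms in $\dom\db\cap\dom\db^*$ we put
$Q(u)=\|\db u\|^2+\|\db^*u\|^2$, so that $\|u\|^2\lesssim Q(u)$. All metrics are the Euclidean ones.

We use the following standard facts (\cite{ChenShaw01}, \cite[Chapters 2--4]{Straube10}). The
operator $N_q$ is compact if and only if the form domain of $Q$ embeds compactly into
$\mathcal L^2_{(0,q)}(\Omega)$. Compactness of $N_1$ implies that of all $N_q$. If $\chi$ is a smooth
function that vanishes near $K$, then $\|\chi u\|_{1/2}^2\le C_\chi Q(u)$. Compactness of $N_q$, or of $G_q$ with $1\le q\le n-2$,
implies Sobolev estimates for that operator (\cite{KohnNirenberg65}; see also
\cite{RaichStraube08}).

Let $T$ be a purely imaginary unit vector field on $M$ orthogonal to the complex tangent spaces.
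Let $\eta$ be the $1$--form that annihilates these spaces and has $\eta(T)=1$. The D'Angelo form is
$\alpha=-\mathrm{Lie}_T\,\eta$. By a \emph{complex submanifold with boundary} we mean a compact
connected smooth submanifold with boundary whose interior is complex. Our main result is the following.

\begin{theorem}\label{main}
Let $1\le d\le n-2$, let $B\subset\C^d$ be a smooth bounded strictly pseudoconvex domain, and let
$\mathbf a\in H^1(B,\R)$. There is a smooth bounded pseudoconvex domain $\Omega\subset\C^n$ such that

(i) $M=b\Omega$ contains $S=\overline B\times\{0\}$ and is strictly pseudoconvex off $S$;

(ii) $[\alpha|_S]=\mathbf a$;

(iii) the operators $N_q$, $1\le q\le n$, and $G_q$, $1\le q\le n-2$, are compact, and so satisfy
Sobolev estimates.
\end{theorem}

Taking $n=3$, $B$ an annulus and $\mathbf a\ne0$ answers the question of
\cite[Remark 3]{StraubeZeytuncu15}. For larger $d$ one can take a thin tube about a circle. The
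theorem rests on the next one.

\begin{theorem}\label{slice}
Let $D\subset\C^n$, $n\ge2$, be any smooth bounded pseudoconvex domain, with weakly pseudoconvex set $K$.
There is a smooth bounded pseudoconvex complete Hartogs domain $\Omega\subset\C^{n+1}$ with base $D$
whose weakly pseudoconvex set is $K\times\{0\}$, and all of whose $\db$--Neumann operators are
compact.
\end{theorem}

Thus a property of domains that passes to transversal hyperplane sections cannot be necessary for
compactness, or for Sobolev estimates, in all dimensions, unless every pseudoconvex domain has it. As an illustration,
let $D$ be a worm domain with large winding. Its closure has no Stein neighborhood basis, and its
Diederich--Forn{\ae}ss index tends to $0$ as the winding grows \cite{DF77a}. Both features pass from
$D$ to $\Omega$. Together with \cite{Christ96} this gives:

\begin{corollary}\label{stein}
For every $\ep>0$ there is a smooth bounded pseudoconvex domain in $\C^3$, strictly pseudoconvex
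off an annulus and with compact $\db$--Neumann operators, whose closure has no Stein neighborhood
basis and whose Diederich--Forn{\ae}ss index is less than $\ep$. It retracts holomorphically onto a
hyperplane section whose Bergman projection does not preserve smoothness up to the boundary.
\end{corollary}

By contrast, Catlin's property $(P)$ does imply the existence of a Stein neighborhood basis
\cite{Sibony87}.

We turn to complex hypersurfaces. Let $S$ be a connected complex manifold of dimension $n-1$,
injectively and holomorphically immersed in $M$, with the induced metric. We call $S$ a \emph{full leaf} if there is
a real function $\beta\in C^\infty(M)$ with two properties:
\begin{itemize}
\item[(a)] $\beta\le0$ on $K$, and at points of $K\cap\{\beta=0\}$ the differential $d\beta$ does
not vanish on the complex tangent space;
\item[(b)] $\beta<0$ on $S$, and for each $\delta>0$ the set $S\cap\{\beta\le-\delta\}$ meets every
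closed ball of $S$ in a compact subset of $S$.
\end{itemize}
If $K$ is a complex hypersurface with boundary, its interior is a full leaf: extend a defining
function of its boundary to $M$. If $K$ is a smoothly bounded Levi flat patch whose edge is
transversal to the Levi foliation, then every leaf of its interior is full.

\begin{theorem}\label{hyper}
Let $\Omega\subset\C^n$, $n\ge2$, be a smooth bounded pseudoconvex domain, and let $S\subset b\Omega$
be a full leaf. If $\alpha|_S$ is not exact, then $N_{n-1}$ is unbounded on $W^k$ for all
large integers $k$.
\end{theorem}

In \cite{BoasStraube93} it is shown that $[\alpha|_S]=0$ implies Sobolev estimates for all $N_q$, if $S$ is a
complex submanifold with boundary that contains $K$. Hence:

\begin{corollary}\label{iff}
Let $b\Omega$ be strictly pseudoconvex off a complex hypersurface with boundary $S\subset b\Omega$. The following
are equivalent: $[\alpha|_S]=0$; all $N_q$ satisfy Sobolev estimates; $N_{n-1}$ satisfies Sobolev
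estimates.
\end{corollary}

By Theorem \ref{main}, the corollary fails in every other positive dimension of $S$. One might hope to
repair it by using finer information along $S$ than the class of $\alpha$. The last result shows
that even the full Taylor expansion of the boundary is not enough.

\begin{theorem}\label{jets}
There are smooth bounded pseudoconvex domains $\Omega_0,\Omega_1\subset\C^3$, strictly pseudoconvex
off the same annulus $S$, whose defining functions agree to infinite order on $S$, such that the
$\db$--Neumann operators of $\Omega_1$ are compact while the Bergman projection of $\Omega_0$ is
unbounded on $W^1$.
\end{theorem}

By \cite{BoasStraube90}, $N_1$ then fails to satisfy Sobolev estimates on $\Omega_0$.

\medskip
\emph{Remark 1}: In the examples of Theorem \ref{main}, the Levi form vanishes to infinite order
along $S$ in the added directions. We do not decide whether $[\alpha|_S]\neq0$ is an obstruction
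when $\dim S\le n-2$ and the Levi form is nondegenerate transversally to $S$.

\medskip
\emph{Remark 2}: Theorem \ref{hyper} concerns $N_{n-1}$, and we do not prove its analogue for the complex
Green operator. For that operator the limiting equation on $S$ has complex first order terms, and our use of the maximum
principle breaks down.

\section{Proof of Theorem \ref{slice}}\label{slice-proof}

For a real function $f$ and a complex vector $X$, write $\partial f(X)=\sum f_{z_j}X_j$ and
$\Lv_f(X)=\sum f_{z_j\bar z_k}X_j\overline{X_k}$. By \cite{DF77b}, there are a smooth defining function
$\rho$ of $D$ and $\gamma\in(0,1)$ such that $-(-\rho)^\gamma$ is strictly plurisubharmonic on $D$.
This means that the form
\[
\mathcal A(X)=\Lv_\rho(X)+(1-\gamma)\frac{|\partial\rho(X)|^2}{|\rho|}
\]
is positive definite on $D$. After multiplying $\rho$ by a constant, we have
$|\rho|\le e^{-1/\gamma}$ on $D$.

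The lowest eigenvalue of $\mathcal A$ is bounded away from zero near every strictly pseudoconvex
boundary point. So it is bounded away from zero on the part of $D$ lying in any compact subset of
$\C^n\setminus K$. Choose nonnegative $\chi_j\in C_0^\infty(\C^n\setminus K)$ that have no common zero
outside $K$, and put $\mu=\sum c_j\chi_j$. If the $c_j>0$ decrease fast enough, then $\mu$ is
smooth, its zero set is $K$, and
\begin{equation}\label{mu}
\mu^2|X|^2+6|\partial\mu(X)|^2+2|\mu\,\Lv_\mu(X)|\le\mathcal A(X)\quad\text{on }D.
\end{equation}

Let $\zeta$ be a new variable, $|\zeta|<1$, and let $0\le\tau\le1$. Set
\[
\ell=-\log|\zeta|^2,\qquad E=\ell^2e^{-\tau|z|^2},\qquad F=e^{-E}.
\]
Derivatives of $F$ are locally bounded by expressions $\ell^Ce^{C\ell-c\ell^2}$ as $\zeta\to0$. So $F$ extends smoothly across
$\zeta=0$, and vanishes there to infinite order. Our domains are
\begin{equation}\label{domain}
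\Omega_\tau=\{R<0\},\qquad R(z,\zeta)=\rho(z)+F(z,\zeta)+\mu(z)^2|\zeta|^2 .
\end{equation}
On $\overline{\Omega_\tau}$ we have $F\le|\rho|$, and therefore
\begin{equation}\label{ell}
\ell^2\ge E\ge\log(1/|\rho|)\ge1/\gamma .
\end{equation}
In particular, $\overline{\Omega_\tau}$ stays away from $|\zeta|=1$. For $\zeta\ne0$,
\begin{equation}\label{radial}
\zeta R_\zeta=2EF/\ell+\mu^2|\zeta|^2>0 ,
\end{equation}
and at boundary points with $\zeta=0$ we have $dR=d\rho\ne0$. So $\Omega_\tau$ is a smooth bounded
domain of the form $\{z\in D,\ |\zeta|<r(z)\}$.

\begin{lemma}\label{levi}
If $X$ is a complex tangent vector to $b\Omega_\tau$, then
\begin{equation}\label{levi1}
\Lv_R(X)\ge\Big(\tau EF+\frac\gamma2\mu^2\Big)|X|^2 ,
\end{equation}
where $EF=0$ for $\zeta=0$. Hence $\Omega_\tau$ is pseudoconvex, with weakly pseudoconvex set $K\times\{0\}$.
\end{lemma}

\begin{proof}
By continuity we may assume $\zeta\ne0$. Write $X=(X',X_\zeta)$. Put $G=\mu^2|\zeta|^2$,
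$Y=\mu X_\zeta+2\zeta\,\partial\mu(X')$, and $\varphi=\tau|z|^2-2\log\ell$, so that $E=e^{-\varphi}$.
Differentiation gives
\begin{align*}
|\partial F(X)|^2&=F^2E^2|\partial\varphi(X)|^2, &
\Lv_F(X)&=EF\,\Lv_\varphi(X)+F(E^2-E)|\partial\varphi(X)|^2,\\
|\partial G(X)|^2&=G\,|Y|^2, &
\Lv_G(X)&=|Y|^2+2|\zeta|^2\big(\mu\Lv_\mu(X')-|\partial\mu(X')|^2\big).
\end{align*}
On the boundary, $|\rho|=F+G$ and $\partial\rho(X')=-\partial F(X)-\partial G(X)$. The
Cauchy--Schwarz inequality gives
$|\partial\rho(X')|^2/|\rho|\le FE^2|\partial\varphi(X)|^2+|Y|^2$. Consequently
\begin{multline*}
\Lv_R(X)\ge\mathcal A(X')+EF\,\Lv_\varphi(X)+F(\gamma E^2-E)|\partial\varphi(X)|^2\\
+\gamma|Y|^2-2|\mu\Lv_\mu(X')|-2|\partial\mu(X')|^2 .
\end{multline*}
The third term is nonnegative by \eqref{ell}. Since $|\zeta|\ell<1$, we have
$\Lv_\varphi(X)=\tau|X'|^2+2|X_\zeta|^2/(|\zeta|\ell)^2\ge\tau|X|^2$. Finally,
$|Y|^2\ge\frac12\mu^2|X_\zeta|^2-4|\partial\mu(X')|^2$. Now \eqref{levi1} follows from \eqref{mu}.

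At boundary points outside $K\times\{0\}$ we have $\mu>0$. At points of $K\times\{0\}$, the vector
$\partial/\partial\zeta$ is a null direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Take $\Omega=\Omega_1$. As $\ell|\zeta|^2\le1$, \eqref{radial} and \eqref{levi1} give
\begin{equation}\label{ratio}
\Lv_R(X)\ge\frac\gamma2\,\ell\,\zeta R_\zeta\,|X|^2\qquad(\zeta\ne0).
\end{equation}
For a smooth function $f$ on the disc $\{|\zeta|\le r\}$, the Cauchy--Pompeiu formula and scaling give
\begin{equation}\label{disc}
\int_{|\zeta|<r}|f|^2\le Cr^2\Big(\int_0^{2\pi}|f(re^{it})|^2dt+\int_{|\zeta|<r}|f_{\bar\zeta}|^2\Big),
\end{equation}
with an absolute constant $C$. Let $u$ be a $(0,1)$--form in
$C^\infty(\overline\Omega)\cap\dom\db^*$, and put $\Lambda(z)=-\log r(z)^2$. Apply \eqref{disc} to the
coefficients of $u$ on each fiber, multiply by $\Lambda(z)$, and integrate over $D$. We have
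$\Lambda r^2\le1$. On $b\Omega$ we have $\Lambda=\ell$, and surface measure satisfies
$r^2\,dt\,dV(z)=2\zeta R_\zeta\,d\sigma/|\nabla R|$. Thus
\[
\int_\Omega\Lambda|u|^2\lesssim\int_{b\Omega}\ell\,\zeta R_\zeta\,|u|^2\frac{d\sigma}{|\nabla R|}
+\Big\|\frac{\partial u}{\partial\bar\zeta}\Big\|^2 .
\]
On $b\Omega$ the coefficient vector of $u$ is complex tangential. So by \eqref{ratio} and the
Morrey--Kohn identity, the right hand side is at most $CQ(u)$. In view of \eqref{ell},
\begin{equation}\label{weighted}
\int_\Omega\big(\log(1/|\rho(z)|)\big)^{1/2}\,|u|^2\le C\,Q(u).
\end{equation}

Given $\ep>0$, choose $\chi\in C_0^\infty(D)$ equal to $1$ wherever the weight in \eqref{weighted} is at
most $1/\ep$. The function $\chi(z)$ vanishes near $K\times\{0\}$. Hence
\[
\|u\|^2\le C\ep\,Q(u)+\|\chi u\|^2,\qquad\|\chi u\|_{1/2}^2\le C_\ep\,Q(u).
\]
By density and Rellich's lemma, the form domain embeds compactly into $\mathcal L^2$. So $N_1$ is
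compact, and with it all $N_q$.
\end{proof}

\section{Proof of Theorem \ref{jets}}\label{jets-proof}

Put $\theta=\log|z|^2$, and let
\[
D=\{(z,w)\in\C^2:\ |w|^2-2\re(we^{-i\theta})+\chi(\theta)<0\}
\]
be the worm domain of \cite{DF77a} for which $\chi\ge0$ vanishes exactly on $[-\pi,\pi]$. Its weakly
pseudoconvex set is the annulus $\{|\theta|\le\pi,\ w=0\}$. Let $\Omega_0$ and $\Omega_1$ be given by
\eqref{domain}. Their defining functions agree to infinite order on $\{\zeta=0\}$. By section
\ref{slice-proof}, it only remains to show that the Bergman projection $P$ of $\Omega_0$ is unbounded
on $W^1$. We follow Kiselman \cite{Kiselman91} and Barrett \cite{Barrett92}. The point is that for
$\tau=0$ the fiber area becomes constant after scaling.

\begin{proof}[Proof of Theorem \ref{jets}]
Let $W_a=\{\re(we^{-i\theta})>0,\ |\theta|<a\}$, $W=W_\pi$, and
$D_\ep=\{(z,w):(z,\ep w)\in D\}$. All $D_\ep$ lie in a fixed $W_a$, on which
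$\log w=\log(we^{-i\theta})+i\theta$ is holomorphic with bounded imaginary part. Put
\[
\omega_\ep(z,w)=r(z,\ep w)^2\,\exp\sqrt{\log(1/\ep)}\quad\text{on }D_\ep,\qquad\omega_\ep=0\quad\text{elsewhere}.
\]
On a compact subset of $W$ we have $|\rho(z,\ep w)|\approx\ep$ and $\mu(z,\ep w)=O(\ep)$. The equation
$R=0$ then gives $\ell^2=\log(1/\ep)+O(1)$, so $\omega_\ep\to1$ locally uniformly on $W$. Where
$|\theta|>\pi$, $\omega_\ep\to0$ pointwise. Also $|\rho(z,\ep w)|\le C\ep|w|$ on $D_\ep$, and so
$\omega_\ep\le C(1+|w|)$ by \eqref{ell}.

Choose $f\in C_0^\infty(W)$ radial about the point $(1,1)$, with integral $1$. Consider $f(z,w/\ep)$ as
a function on $\Omega_0$. By rotation invariance, its projection is independent of $\zeta$; call it
$g_\ep(z,w/\ep)$. Suppose that $P$ is bounded on $W^1$. Changing variables in the $\mathcal L^2$ and
$W^1$ estimates gives
\[
\int\big(|g_\ep|^2+|\partial_wg_\ep|^2\big)\,\omega_\ep\le C .
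\]
A sequence of the $g_\ep$ therefore converges locally uniformly on $W$ to a holomorphic function
$g$, with $g,\partial_wg\in\mathcal L^2(W)$.

Let $e=z^{-1}w^{-1}G(\log w)$, where $G(s)=e^{-(s-b)^2}$ and $b\in\R$. Then
$\int(g_\ep-f)\overline e\,\omega_\ep=0$. By dominated convergence,
$e\sqrt{\omega_\ep}\to e\,1_W$ in $\mathcal L^2(W_a)$. Hence
\begin{equation}\label{reproduce}
\int_Wg\,\overline e=\int_Wf\,\overline e=\overline{G(0)} .
\end{equation}
Write the $z^{-1}$ term in the Hartogs--Laurent expansion of $g$ as $z^{-1}w^{-1}H(\log w)$, with
$H(s)=\int e^{i\xi s}\widehat H(\xi)\,d\xi$, and represent $G$ in the same way. By Plancherel's theorem the left
hand side of \eqref{reproduce} equals $2\pi^2\int\widehat H\,\overline{\widehat G}\,\mathcal W\,d\xi$,
where
\[
\mathcal W(\xi)=\int_{-\pi}^{\pi}\int_{\theta-\pi/2}^{\theta+\pi/2}e^{-2\xi y}\,dy\,d\theta
=\frac{\sinh(2\pi\xi)\sinh(\pi\xi)}{\xi^2}.
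\]
The right hand side is $\int\overline{\widehat G}$. Since $b$ is arbitrary,
$\widehat H=1/(2\pi^2\mathcal W)$.

The $z^{-1}$ term of $\partial_wg$ is $z^{-1}w^{-2}(H'-H)(\log w)$. It belongs to $\mathcal L^2(W)$, so
by the mean value inequality $e^{-x}(H'-H)(x)\in\mathcal L^2(\R)$. Hence the Fourier transform of
$H'-H$, a nonzero multiple of $(i\xi-1)/\mathcal W(\xi)$, continues holomorphically to
$-1<\im\xi<0$. But it has a pole at $\xi=-i/2$. This contradiction proves the theorem.
\end{proof}

\section{Winding and irregularity: Proof of Theorem \ref{hyper}}\label{hyper-proof}

Let $\rho$ be a defining function of $\Omega$, and write $\eta=\pm e^h(\partial\rho-\db\rho)$ with
$h\in C^\infty(M)$. The first lemma applies to complex submanifolds of any dimension.

\begin{lemma}\label{class}
Let $S\subset M$ be a complex submanifold. Suppose that near a point of $S$ we have
$e^{-\lambda}\rho=\re f+O(\mathrm{dist}(\cdot,S)^2)$, with $f$ holomorphic and $\lambda$ smooth and real.
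Then $\alpha|_S=d(\lambda+h)$ near that point.
\end{lemma}

\begin{proof}
Put $r=e^{-\lambda}\rho$. On $M$,
$d\eta=d(\lambda+h)\wedge\eta\mp2e^{\lambda+h}\partial\db r$. If $Y$ is tangent to $S$, then
$\partial\db r(T,Y)=0$ and $\eta(Y)=0$. So $\alpha(Y)=-d\eta(T,Y)=d(\lambda+h)(Y)$.
\end{proof}

Now let $S$ be a full leaf. Locally, choose holomorphic coordinates $(y,w)\in\C^{n-1}\times\C$ in which a piece of $S$ is
$\{w=0\}$. Then $\rho=-e^{\lambda(y)}\re(we^{-i\theta(y)})+O(|w|^2)$. Consider the boundary point with
$w=ite^{i\theta}+O(t^2)$, $t\in\R$, and the complex tangent vector there with $y$--component $Y$. On this
vector the Levi form of $e^{-\lambda}\rho$ is $-t\,\Lv_\theta(Y)+O(t^2)$. Pseudoconvexity thus forces
$\theta$ to be pluriharmonic, as in \cite{BedfordFornaess81}. After multiplying $w$ by a holomorphic function of $y$,
we get
\begin{equation}\label{flat}
\rho=-e^{\lambda(y)}\re w+O(|w|^2).
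\end{equation}
We call such coordinates a \emph{flat chart}. Two flat charts are related by $w'=w/a+O(|w|^2)$ and
$\lambda'=\lambda+\log a$. Here $a$ is locally constant, because $1/a$ is holomorphic and positive. So the $d\lambda$
define a closed form on $S$. By Lemma \ref{class} it is cohomologous to $\alpha|_S$.

Identify the $(0,n-1)$--form $\sum(-1)^{j-1}U_j\bigwedge_{l\ne j}d\bar z_l$ with the $(1,0)$--form
$U=\sum U_jdz_j$, and normalize $|dz_j|=1$. Then $\db^*$ corresponds to $\partial$, up to signs, and the
boundary condition says that $U$ is a multiple of $\partial\rho$ on $M$. The Morrey--Kohn identity becomes
\begin{equation}\label{MK}
Q(U)=\sum_{j,l}\Big\|\frac{\partial U_j}{\partial\bar z_l}\Big\|^2+\int_M\kappa\,|U|^2d\sigma ,
\end{equation}
where $\kappa\ge0$ is the trace of the Levi form. Near $M$, write $U=\phi_0\,\partial\rho+U'$ with
$U'\perp\partial\rho$. Since $U'=0$ on $M$, integration by parts and Hardy's inequality show that
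$\|U'\|_1^2$ and $\|U'/\rho\|^2$ are $O(Q(U))$. Moreover,
$\partial U=\partial\phi_0\wedge\partial\rho+\partial U'$ controls the complex tangential $(1,0)$--derivatives of
$\phi_0$. So for a real vector field $X$ on $\overline\Omega$ that is complex tangential on $M$,
\begin{equation}\label{maximal}
\|XU\|^2\lesssim Q(U).
\end{equation}

We next construct test forms in a flat chart. Put $r_0=2e^{-\lambda}\rho$. On $S$,
$\partial\db r_0=c(y)\,dw\wedge d\bar w$. So $r=r_0-\frac12c\,r_0^2$ is a local defining function with
\[
r=-2\re w+O(|w|^2),\qquad\partial\db r=O(|w|).
\]
Fix an integer $k\ge1$, put $m=k+3$, and let
\[
b_\delta(w)=\delta^{m-1}(w+\delta)^{-m},\qquad\delta>0 .
\]
In a thin enough chart, $|w+\delta|\ge(|w|+\delta)/2$ on $\overline\Omega$. Hence, with norms taken in the chart,
\begin{equation}\label{sizes}
\|b_\delta\|=O(1),\qquad\|wb_\delta\|=O(\delta),\qquad\int_M|wb_\delta|^2d\sigma=O(\delta).
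\end{equation}
For a test function $\psi(y)$, put $\widehat\psi=\psi(y)+\psi_1(y)\bar w$, where $\psi_1$ is chosen so
that $\db\widehat\psi\perp d\bar w$ on $S$. With a cutoff $\chi(w)$ equal to $1$ near $0$, define
\[
\Psi_\delta[\psi]=-\widehat\psi\,\chi\,b_\delta\,\partial r .
\]
This form satisfies the boundary condition. Let $\Delta=g^{j\bar l}\partial_j\partial_{\bar l}$ be the
Laplacian of the metric induced on $S$. As this metric is K\"ahler, $\Delta$ is a positive multiple of
the Laplace--Beltrami operator.

\begin{lemma}\label{test}
For $U\in W^k\cap\dom\db^*$ and small $\delta$,
\begin{gather}
\big|Q(U,\Psi_\delta[\psi])+(U,\Psi_\delta[\Delta\psi])\big|\le C\delta^{1/2}Q(U)^{1/2},\label{test1}\\
|(U,\Psi_\delta[\psi])|\le C\delta^k\|U\|_k,\qquad\|\Psi_\delta[\psi]\|_k\le C\delta^{-k}.\label{test2}
\end{gather}
\end{lemma}

\begin{proof}
Write $U=\phi\,dw+\sum\phi_j\,dy_j$, and let $\equiv$ denote equality up to
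$O(\delta^{1/2}Q(U)^{1/2})$. We have $|\phi_j|\lesssim|U'|+|w||U|$ and $|\rho|\lesssim|w|$. Thus
$\|\phi_j/w\|^2\lesssim Q(U)$, and by \eqref{sizes}, $\int|\phi_jb_\delta|\equiv0$. The volume element satisfies
$|dw|^2dV=(1+O(|w|))\,dV_S(y)\,dA(w)$. Therefore
\begin{equation}\label{pairing}
(U,\Psi_\delta[\psi])\equiv\int_\Omega\phi\;\overline{\psi\chi b_\delta}\;dV_S\,dA .
\end{equation}

Since $\kappa\ge0$ vanishes on $S$, we have $\kappa=O(|w|^2)$. So the boundary term of \eqref{MK} contributes
$\equiv0$ to $Q(U,\Psi_\delta[\psi])$. In $\mathcal L^2$ we have
$\db\Psi_\delta[\psi]=\chi b_\delta\,\db\widehat\psi\wedge dw+O(\delta)$. Hence
\[
Q(U,\Psi_\delta[\psi])\equiv\int_\Omega\langle\overline ZU,dw\rangle\,\overline{\chi b_\delta}\,dV,
\qquad Z=\sum_l\frac{\partial\widehat\psi}{\partial\bar z_l}\frac{\partial}{\partial z_l}.
\]
By the choice of $\psi_1$, the field $Z$ agrees on $S$ with
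$Z_0=g^{j\bar l}\psi_{\bar l}\,\partial/\partial y_j$. We may therefore replace $Z$ by
$Z_1=Z_0-(Z_0r/r_w)\,\partial/\partial w$. This field is tangent to $M$, and $Z_0r=O(|w|^2)$.

The forms $dw$ and $dy_j$ have holomorphic coefficients, so
$\overline{Z_1}U=(\overline{Z_1}\phi)\,dw+\sum(\overline{Z_1}\phi_j)\,dy_j$. Integrate by parts; there are no boundary terms. As
$|Z_1b_\delta|\lesssim|wb_\delta|$, the terms with $\phi_j$ are $\equiv0$. In the term with $\phi$, first
replace $|dw|^2dV$ by $dV_S\,dA$. The divergence of $Z_1$ for this measure is $\Delta\psi+O(|w|)$, again
because $S$ is K\"ahler. We arrive at
\[
Q(U,\Psi_\delta[\psi])\equiv-\int_\Omega\phi\;\overline{(\Delta\psi)\chi b_\delta}\;dV_S\,dA .
\]
With \eqref{pairing}, this is \eqref{test1}.

The field $Y=\partial/\partial w-(r_w/r_{\bar w})\,\partial/\partial\bar w$ is tangent to $M$, and $b_\delta$ is
a constant multiple of $Y^k\big(\delta^{m-1}(w+\delta)^{-3}\big)$. The function in parentheses has norm
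$O(\delta^k)$. Integrating by parts $k$ times gives the first estimate in \eqref{test2}. The second
follows by differentiation.
\end{proof}

We need to know how the test forms depend on the chart. If $w'=w/a+O(|w|^2)$, then
$b_\delta(w/a)\,d(w/a)=b_{a\delta}(w)\,dw$ and \eqref{sizes} give
\begin{equation}\label{change}
\Psi'_\delta[\psi]=\Psi_{a\delta}[\psi]+O(\delta)\quad\text{in }\mathcal L^2 .
\end{equation}
Scaling $w$ and using dominated convergence, we also get
\begin{equation}\label{inner}
\lim_{\delta\to0}\big(\Psi_\delta[\psi],\Psi_{a\delta}[\psi']\big)=I(a)\int_S\psi\overline{\psi'},
\qquad I(a)=\int_{\re w>0}b_1\overline{b_a}\,dA .
\end{equation}
Each $b_a$ is the Laplace transform of a positive function. So $I(a)>0$ by Plancherel's theorem.

Let $\pi:\widetilde S\to S$ be the universal cover, and let $\widetilde\lambda$ be a primitive of
$\pi^*d\lambda$. A small open subset of $\widetilde S$ lies over a flat chart in which
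$\lambda=\widetilde\lambda$. Using these charts and a partition of unity, define $\Psi_\delta[\psi]$ for
$\psi\in C_0^\infty(\widetilde S)$. By \eqref{change}, the choices matter only up to $O(\delta)$ in $\mathcal L^2$.

Fix a nonzero $\psi_0\ge0$ in $C_0^\infty(\widetilde S)$, supported in one such small set, and put
\[
U_\ep=N_{n-1}\Psi_\ep[\psi_0].
\]
Then $Q(U_\ep)\le C$, and $U_\ep\to0$ weakly. Assume that $N_{n-1}$ is bounded on $W^k$. By a diagonal argument, there is a sequence $\ep\to0$ along which
$|U_\ep|^2dV$ converges weakly to a finite measure $\nu$ on $\overline\Omega$, and
\begin{equation}\label{limit}
(U_\ep,\Psi_\ep[\psi])\to\int_{\widetilde S}v\,\overline\psi,\qquad\psi\in C_0^\infty(\widetilde S),
\end{equation}
for some $v\in\mathcal L^2_{\mathrm{loc}}(\widetilde S)$. We have
$Q(U_\ep,\Psi_\ep[\psi])=(\Psi_\ep[\psi_0],\Psi_\ep[\psi])$. So \eqref{test1}, \eqref{change} and
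\eqref{inner} show that $-\Delta v$ is a smooth nonnegative function, not identically zero: on each sheet over $\pi(\supp\psi_0)$ it
is a copy of $\psi_0$ times some $I(a)$, and it vanishes elsewhere. In particular, $v$ is smooth
and $\re v$ is superharmonic.

\begin{lemma}\label{positive}
$\re v>0$ on $\widetilde S$.
\end{lemma}

\begin{proof}
The subelliptic estimate away from $K$ shows that $U_\ep\to0$ in $\mathcal L^2$ on compact subsets of
$\overline\Omega\setminus K$. So $\nu$ is carried by $K$. By (a), there is a real vector field $X$ on
$\overline\Omega$, complex tangential on $M$, with $X\beta\ge1$ near $K\cap\{\beta=0\}$. Let $\Phi_t$ be its
flow, and put $K_\delta=K\cap\{\beta\ge-\delta\}$. For small $\delta$, the set $\Phi_{2\delta}(K_\delta)$
lies in $\{\beta>0\}$. Choose a neighborhood $O$ of $K_\delta$ in $\overline\Omega$ with
$\Phi_{2\delta}(\overline O)\cap K=\emptyset$. Then
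\[
\|U_\ep\|_{\mathcal L^2(O)}\le C\|U_\ep\|_{\mathcal L^2(\Phi_{2\delta}(O))}+C\delta\|XU_\ep\| ,
\]
with $C$ independent of $\delta$ and $O$. Letting $\ep\to0$ and using \eqref{maximal}, we obtain
\begin{equation}\label{collar}
\nu(K_\delta)\le C\delta^2 .
\end{equation}

Suppose $\pi$ is injective on $\supp\psi$. Then $\|\Psi_\ep[\psi]\|^2\to I(1)\|\psi\|^2$, and the forms
$\Psi_\ep[\psi]$ concentrate on $\pi(\supp\psi)$. Hence
$|\int v\overline\psi|^2\le I(1)\,\nu(\pi(\supp\psi))\,\|\psi\|^2$. It follows that
$\int_A|v|^2\le I(1)\,\nu(\pi(A))$ whenever $\pi$ is injective on $A$; this holds first for compact $A$, and then for
Borel $A$ by regularity. Define
\[
V(p)=\sup\big\{\max(-\re v(\tilde p),0):\ \pi(\tilde p)=p\big\},\qquad p\in S .
\]
Choosing measurably among the countably many sheets gives $\int_AV^2\le I(1)\,\nu(A)$ for all Borel sets
$A\subset S$. As $S\subset K$, \eqref{collar} yields
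\begin{equation}\label{growth}
\int_SV^2<\infty,\qquad\int_{S\cap\{\beta\ge-\delta\}}V^2\le C\delta^2 .
\end{equation}
Locally, $V$ is an increasing limit of nonnegative Lipschitz subharmonic functions that are bounded in $\mathcal L^2$. So $V\in W^1_{\mathrm{loc}}$,
and $V$ is weakly subharmonic.

Every nonnegative subharmonic function $V\in W^1_{\mathrm{loc}}$ with \eqref{growth} is constant. We use the
argument of Yau \cite{Yau76}. Let $\chi$ be the product of
$\max(1-\mathrm{dist}_S(\cdot,p_0)/t,0)$ and a function of $\beta$ that is $1$ for $\beta\le-2\delta$, is $0$ for
$\beta\ge-\delta$, and is linear in between. By (b), $\chi$ has compact support in $S$. Testing against
$\chi^2V$ gives
\begin{equation}\label{cacc}
\int\chi^2|\nabla V|^2\le2\int\chi V|\nabla\chi||\nabla V| .
\end{equation}
By \eqref{growth}, $\|V\nabla\chi\|$ stays bounded as $\delta\to0$ and $t\to\infty$. So
$\nabla V\in\mathcal L^2(S)$. The right hand side of \eqref{cacc} is then at most
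$C\|\nabla V\|_{\mathcal L^2(\beta\ge-2\delta)}+C/t$, which tends to $0$. Thus $\nabla V=0$.

If our $V$ were a positive constant, then the bounded subharmonic function $|z|^2$ would also satisfy
\eqref{growth}. It would be constant on $S$, which is impossible. Hence $V=0$, that is,
$\re v\ge0$. Since $\re v$ is superharmonic and not harmonic, it is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
As $\alpha|_S$ is not exact, there are a deck transformation $\Gamma$ and $c_0>0$ with
$\widetilde\lambda\circ\Gamma=\widetilde\lambda-c_0$. The weak Harnack inequality
\cite[Theorem 8.18]{GilbargTrudinger}, applied along a chain of balls, gives a constant $C_0$ such that
\[
\int H\psi_0\le C_0\int H\,(\psi_0\circ\Gamma^{-1})
\]
for all nonnegative superharmonic functions $H$ on $\widetilde S$. Neither $c_0$ nor $C_0$ depends on $k$.

Suppose that $N_{n-1}$ is bounded on $W^k$, and put $J_j=\int(\re v)(\psi_0\circ\Gamma^{-j})$. By Lemma
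\ref{positive}, we may take $H=\re v\circ\Gamma^j$. This gives $J_j\ge C_0^{-j}J_0$, with $J_0>0$.

On the other hand, \eqref{change} shows that $\Psi_\ep[\psi_0\circ\Gamma^{-j}]=\Psi_{a\ep}[\psi_0]+O(\ep)$, with
$a=e^{-jc_0}$. By \eqref{test2} we have $\|U_\ep\|_k\le C\ep^{-k}$, and then
$|(U_\ep,\Psi_{a\ep}[\psi_0])|\le Ca^k$, with $C$ independent of $j$ and $\ep$. So $J_j\le Ce^{-jkc_0}$ for all
$j\ge0$. The two bounds on $J_j$ are compatible only if $kc_0\le\log C_0$.
\end{proof}

\section{Prescribing the class: Proof of Theorem \ref{main}}\label{main-proof}

We first need a domain in $\C^{d+1}$ that has the given class. The construction is a variant of the one in
\cite{DF77a}; related domains appear in \cite{Barrett98,CalamaiDallAra24}.

Let $\varrho$ be a strictly plurisubharmonic defining function of $B$. For small $c>0$, the set
$\{\varrho<c\}$ is a Stein neighborhood that retracts onto $\overline B$. On a Stein manifold every class in
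$H^1(\cdot,\C)$ contains a closed holomorphic $1$--form. Let $\omega$ be such a form in the class $\mathbf a$. Since
$\mathbf a$ is real, $\im\omega=d\theta$ for a global function $\theta$. Locally, $\omega=dH$ with
$H=\lambda+i\theta$ holomorphic, and $d\lambda=\re\omega$ represents $\mathbf a$. Put $\chi=e^{-1/\varrho}$ where $\varrho>0$, and $\chi=0$ elsewhere. For $A>0$ define
\[
\rho(z,w)=e^{|z|^2}|w|^2-2\re(we^{-i\theta(z)})+A\chi(z),\qquad D=\{\varrho(z)<c,\ \rho<0\}.
\]

\begin{lemma}\label{worm}
For large $A$, $D$ is a smooth bounded pseudoconvex domain with weakly pseudoconvex set
$\overline B\times\{0\}$.
\end{lemma}

\begin{proof}
The fibers of $D$ are discs, and its base is $\{A\chi<e^{-|z|^2}\}$. For large $A$ this base is $\overline B$
together with a thin collar, on which $\varrho$ is as small as we please. If $\rho=\rho_w=0$, then
$w=e^{i\theta-|z|^2}$ and $A\chi=e^{-|z|^2}$. At such a point
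$d\rho=e^{-|z|^2}(\varrho^{-2}d\varrho+d|z|^2)\ne0$. So $D$ is a smooth bounded domain. Locally,
\begin{equation}\label{local}
e^{-\lambda}\rho=e^{|z|^2-\lambda}|w|^2-2\re(we^{-H})+Ae^{-\lambda}\chi .
\end{equation}
The first term on the right is plurisubharmonic. It is strictly so where $w\ne0$, and its complex Hessian is
$e^{|z|^2-\lambda}|dw|^2$ where $w=0$. The second term is pluriharmonic. Where $\varrho>0$, the complex Hessian of
the third term is a positive multiple of
\begin{multline*}
\varrho^{-2}\Lv_\varrho-2\varrho^{-3}|\partial\varrho|^2+|\varrho^{-2}\partial\varrho-\partial\lambda|^2\\
\ge\varrho^{-2}\Lv_\varrho+\big(\tfrac12\varrho^{-4}-2\varrho^{-3}\big)|\partial\varrho|^2-|\partial\lambda|^2 .
\end{multline*}
This is positive definite in $z$ for small $\varrho$. Thus \eqref{local} is strictly
plurisubharmonic at the points of $bD$ outside $\overline B\times\{0\}$, and plurisubharmonic on that
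set. The set itself lies in $bD$ and has complex interior, so its points are weakly pseudoconvex.
\end{proof}

The passage to the boundary uses Kohn's microlocal method \cite{Kohn02}. Results of this kind are in
\cite{Khanh16}; we include a proof of the case we need.

\begin{lemma}\label{transfer}
Let $\Omega\subset\C^n$, $n\ge3$, be a smooth bounded pseudoconvex domain whose $\db$--Neumann operators are compact. Then $G_q$ is
compact for $1\le q\le n-2$.
\end{lemma}

\begin{proof}
The operator $\db_M$ has closed range, and $G_q=\iota\iota^*$, where $\iota$ embeds the part of
$\dom\db_M\cap\dom\db_M^*$ orthogonal to the harmonic forms into $\mathcal L^2$
(\cite[section 2]{StraubeZeytuncu15}). So it suffices to show that the norm
$\|u\|_*=\|\db_Mu\|+\|\db_M^*u\|+\|u\|$ is compact with respect to $\|u\|$. We may take $u$ smooth and supported
in a fixed compact subset of a special boundary chart, with frame $L_1,\dots,L_n$ and dual frame $\omega_1,\dots,\omega_n$.

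Choose coordinates $(x,t)\in\R^{2n-1}\times[0,\infty)$, with $t$ the boundary distance, such that
$\overline{L_n}$ is a multiple of $\partial_t-i\partial_{x_1}$ on $M$. For some $c>0$, the covectors $\xi$ that
annihilate the complex tangent spaces satisfy $|\xi_1|\ge3c|\xi|$. Let $\psi^+(\xi)\ge0$ be a symbol of
order zero that is supported in $\{\xi_1\ge c|\xi|,\ |\xi|\ge1\}$ and equals $1$ on
$\{\xi_1\ge2c|\xi|,\ |\xi|\ge2\}$. Put $\psi^-(\xi)=\psi^+(-\xi)$ and $\psi^0=1-\psi^+-\psi^-$. Fourier multipliers act
on coefficients, and $\chi$ denotes a cutoff equal to $1$ near the supports of the forms $u$. By microlocal
ellipticity, $\|\chi\psi^0(D)u\|_1\lesssim\|u\|_*$.

Extend the positive part to $\Omega$ by
\[
\widetilde u=\chi\,p_t(D)u,\qquad p_t(\xi)=(2\xi_1)^{1/2}e^{-t\xi_1}\psi^+(\xi).
\]
This form does not involve $\overline{\omega_n}$, so it lies in $\dom\db^*$. The functions $p_t$,
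$t\xi_jp_t$ and $t\partial_tp_t$ are symbols of order zero with values in $\mathcal L^2(\R_+,dt)$. The norm of
$p_t(\xi)$ in this space is $\psi^+(\xi)$, and $(\partial_t+\xi_1)p_t=0$. The calculus of such symbols gives
\[
\|\psi^+(D)u\|\lesssim\|\widetilde u\|_\Omega+\|u\|_{-1},\qquad
\|\widetilde u\|_\Omega+\|t\nabla\widetilde u\|_\Omega+\|\overline{L_n}\widetilde u\|_\Omega\lesssim\|u\| .
\]
It also gives $\|Y\widetilde u-\chi p_t(D)(Y|_M\,u)\|_\Omega\lesssim\|u\|$ for $Y=L_j,\overline{L_j}$, $j<n$. Comparing
$\db$, $\db^*$ with $\db_M$, $\db_M^*$ in the frame, we conclude that $Q(\widetilde u)\lesssim\|u\|_*^2$. Since $N_q$ is compact,
$u\mapsto\psi^+(D)u$ is compact from $\|\cdot\|_*$ to $\mathcal L^2$.

For the negative part use the conjugate linear map
$\sum'u_J\overline\omega^J\mapsto\sum'\pm\overline{u_J}\,\overline\omega^{J^c}$, where $J^c$ is the complement of $J$ in
$\{1,\dots,n-1\}$ and $\pm$ is the sign of the permutation $(J,J^c)$. It takes $(0,q)$--forms to $(0,n-1-q)$--forms. It exchanges $\db_M$ and $\db_M^*$, up to
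signs and terms of order zero, and it exchanges $\psi^+(D)$ and $\psi^-(D)$. Compactness of $N_{n-1-q}$ thus
takes care of $\psi^-(D)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the domain $D\subset\C^{d+1}$ of Lemma \ref{worm}, and apply Theorem \ref{slice} a total of
$n-d-1\ge1$ times. The resulting domain $\Omega\subset\C^n$ has weakly pseudoconvex set
$S=\overline B\times\{0\}$, and its $\db$--Neumann operators are compact. Together with Lemma \ref{transfer},
this gives (i) and (iii).

Let $\zeta$ denote all the added variables. By \eqref{domain}, $\Omega$ has a defining function of the form
$R=e^g\rho+O(|\zeta|^2)$, with $g$ smooth near $S$. Near an interior point of $S$, \eqref{local} gives
\[
e^{-\lambda-g}R=-2\re(we^{-H})+O(|w|^2+|\zeta|^2).
\]
By Lemma \ref{class}, $\alpha|_S=\re\omega+d(g+h)$ in the interior of $S$, and by continuity on all of $S$. Hence $[\alpha|_S]=\mathbf a$, which is (ii).
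\end{proof}

\end{document}
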